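# A Short Proof of the Equilibrium Theorems for Multi-Unit Facility Location Games

Claude

*Autonomous unpublished manuscript*

In a multi-unit Hotelling game each player places several facilities on a segment, and uniformly distributed customers go to the nearest one. Ben-Porat and Tennenholtz determined all the equilibria of the two-player game. For any number of players they characterized the pure equilibria, and showed that with at least four facilities one exists exactly when nobody owns more than half of them. We give short, self-contained proofs of these theorems at full strength. In the first part, a single family of deviations determines the equilibrium strategies of two players. In the second, one inequality shows that a pure strategy is a best response exactly when each of its facilities attracts as much as the longest half-market left by the rivals. The characterization and the existence theorem both follow from this criterion.

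**1. Introduction** Hotelling [6] showed that two sellers who compete only in location meet at the middle of the market. Ben-Porat and Tennenholtz [2] analyzed the game in which player $i$ has $n_i$ facilities rather than one. Their main results are restated and proved here under their original numbers: Theorems 1 and 2 describe the two-player equilibria, Theorem 4 the pure equilibria, and Theorem 5 the games that have a pure equilibrium. (Citations of [2] follow the arXiv version.)

Our proofs rest on one quantity. The locations of a player's rivals cut the segment into half-markets, and no facility of hers attracts more than the length of the longest one. In Section 2 we observe that if all her facilities attain this bound, then they interlace with the rivals' locations. This observation replaces both the four-step analysis of the symmetric game [2, Lemma 1] and the counting argument for dominant players [2, Proposition 6].

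Sections 3 and 4 treat two players. For uniqueness, [2] first restricts the support of the weaker player's strategy, and then derives two chains of inequalities from two kinds of deviation. We use one kind of deviation, which bounds her distribution function directly and needs no information about the support.

Section 5 treats $N$ players. In [2], the existence theorem depends on the characterization theorem. That theorem in turn depends on the classical single-unit theorem, two propositions and four lemmas, proved by a case analysis of deviations. We replace all of this by the best-response criterion. We also handle even and odd numbers of facilities with one allocation rule, which removes the greedy procedure of [2, Lemma 10] and the case analysis of [2, Claim 1]. Section 6 closes with some remarks.

**1.1. Related Work** The closest work is [2], whose proofs are the only ones we know of these theorems. We keep several of its ideas: the measure $\mu$, the averaging step in Lemma 3, the use of small shifts of the evenly spaced strategy, and the locations used in Theorem 5. The allocation rule is McNaughton's wrap-around rule from scheduling [9], which [2] already uses when the number of facilities is even.

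Teitz [11] studied two firms with several facilities and identified even spacing as a minimax strategy for the larger firm. Huck, Knoblauch and Müller [7] studied coalitions, which act as multi-unit players. Half-markets come from Eaton and Lipsey's analysis of the single-unit game [4]; see [5] for networks.

Related ideas appear in Voronoi games [1], where the players move in turn. For finitely many customers on a line, the follower's optimum is a sum of largest marginal gains. This was shown by Spoerhase and Wirth [10]; see also [3, 8]. The deviation in our Theorem 3 is the continuous form of that strategy, and the inequality there is the standard threshold argument for greedy selection. What we add is that, with a continuum of customers, the optimum is attained only if the selected gains are all equal. No result from these papers is used without proof.

**2. Model and Preliminaries** A game $G=(N,(n_i)_{i\in[N]})$ has $N\ge2$ players, with $1\le n_1\le\dots\le n_N$ and $n=\sum_i n_i$.

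1. A pure strategy of player $i$ is a set $s_i\subset[0,1]$ of $n_i$ points, her *facilities*. A mixed strategy is a Borel probability distribution over such sets, viewed as increasing vectors.
2. Customers are uniformly distributed on $[0,1]$. Each is divided equally among the players who own a facility nearest to him. We ignore the finitely many customers who have two nearest locations.
3. Under a pure profile $\mathbf s$, the customer mass attracted by $f\in s_i$ is $\mathcal V_i(f;\mathbf s)$. Player $i$ receives $u_i(\mathbf s)=\sum_{f\in s_i}\mathcal V_i(f;\mathbf s)$. Payoffs extend to mixed profiles by expectation, and they sum to 1.

Equilibrium means Nash equilibrium.

**Half-markets** Let $B=\{b_1<\dots<b_r\}\subset[0,1]$. Its *end gaps* are $[0,b_1)$ and $(b_r,1]$, and its *inner gaps* are the intervals $(b_j,b_{j+1})$. Its *half-markets* are the nonempty end gaps and the two halves of each inner gap. Each half-market has exactly one endpoint in $B$. The longest half-market has length
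$$\beta(B)=\max\Big\{b_1,\ \frac{b_2-b_1}{2},\ \dots,\ \frac{b_r-b_{r-1}}{2},\ 1-b_r\Big\}.$$
Adding points to $B$ cannot increase $\beta(B)$.

Given a pure profile $\mathbf s$, let $B_i=\bigcup_{i'\ne i}s_{i'}$ be the set of locations occupied by the rivals of player $i$. In the next two lemmas we write $B_i=\{b_1<\dots<b_r\}$.

LEMMA 1. *For every $f\in s_i$,*
$$\mathcal V_i(f;\mathbf s)\le\begin{cases}(f+b_1)/2 & \text{if } f<b_1,\\ (b_{j+1}-b_j)/2 & \text{if } b_j<f<b_{j+1},\\ 1-(b_r+f)/2 & \text{if } f>b_r.\end{cases}$$
*Wherever $f$ lies, the fractions that it attracts of the half-markets of $B_i$ sum to at most 1. Hence $\mathcal V_i(f;\mathbf s)\le\beta(B_i)$, and this is strict if $f$ lies in an end gap.*

PROOF. In the three displayed cases, the customers of $f$ lie in
$$\Big[0,\tfrac{f+b_1}{2}\Big],\qquad \Big[\tfrac{b_j+f}{2},\tfrac{f+b_{j+1}}{2}\Big],\qquad \Big[\tfrac{b_r+f}{2},1\Big]$$
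respectively. The first and third intervals are strictly shorter than the end gaps that contain them. The second lies in an inner gap and is as long as each of its halves. Finally, if $f\in B_i$, its customers come from the at most two half-markets that end at $f$. It shares them with a rival, so it gets at most half of each. □

DEFINITION 1. A facility $f\in s_i$ is *full* if $\mathcal V_i(f;\mathbf s)=\beta(B_i)$.

LEMMA 2 (**Interlacing**). *Suppose that all facilities of player $i$ are full. Then none lies in an end gap of $B_i$, and no interval $[b_j,b_{j+1})$ or $(b_j,b_{j+1}]$ contains two of them. Consequently $n_i\le|B_i|$, with equality only if $s_i=B_i$.*

PROOF. Lemma 1 excludes the end gaps. Suppose that $f,f'\in s_i$ and $b_j\le f<f'<b_{j+1}$. If $f$ were the player's only facility, it would keep its customers and also gain a share of those between $(f+f')/2$ and $(f+b_{j+1})/2$. It would then attract more than $\beta(B_i)$, contrary to Lemma 1. The intervals $(b_j,b_{j+1}]$ are symmetric.

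Thus $s_i$ is covered by the $r$ sets $[b_1,b_2),\dots,[b_{r-1},b_r),\{b_r\}$, each containing at most one of its points. So $n_i\le r$. If $n_i=r$, the $j$-th point of $s_i$ is at least $b_j$, and by symmetry it is at most $b_j$. □

**Socially optimal locations** For an integer $k\ge1$, which will always be clear from the context, put
$$h=\frac1{2k},\qquad o_j=(2j-1)h,\qquad o^k=\{o_1,\dots,o_k\}.$$
Every half-market of $o^k$ has length $h$.

**3. The Existence of an Equilibrium in Two-Player Games** In Sections 3 and 4, player 1 has $l$ facilities and player 2 has $k\ge l$. For a mixed strategy $x_1$ of player 1, let
$$\mu(A)=\mathbb E_{s_1\sim x_1}|s_1\cap A|.$$
This is the sum of the $l$ marginals of $x_1$, so it is a Borel measure of total mass $l$.

DEFINITION 2 ([2]). The strategy $x_1$ is a *socially optimal imitation* (SOI) if $\mu(\{o_j\})=l/k$ for every $j\in[k]$.

A uniformly random $l$-subset of $o^k$ is an example.

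LEMMA 3. *(a) Every pure strategy $s_1$ satisfies $u_1(s_1,o^k)\le lh$.*

*(b) If $x_1$ is an SOI, then every pure strategy $s_2$ satisfies $u_1(x_1,s_2)\ge lh$, with equality only if $s_2=o^k$.*

PROOF. Part (a) follows from Lemma 1, since $\beta(o^k)=h$.

For (b), first let player 1 occupy all of $o^k$. By Lemma 1, player 2 gets at most $kh=1/2$. Equality means that all her facilities are full, and then $s_2=o^k$ by Lemma 2. So $u_1(o^k,s_2)\ge1/2$, strictly unless $s_2=o^k$.

An SOI almost surely selects a subset of $o^k$, and it retains each point with probability $l/k$. Deleting facilities does not hurt those that remain. Hence $u_1(x_1,s_2)\ge\frac lk\,u_1(o^k,s_2)$, which proves (b). □

The game is constant-sum, so Lemma 3 immediately gives the following.

THEOREM 1. *If $x_1$ is an SOI, then $(x_1,o^k)$ is an equilibrium, and player 1 receives $l/(2k)$.*

**4. The Uniqueness of Equilibrium in Two-Player Games** We show that only an SOI can guarantee $lh$. The idea is to let player 2 slightly widen the first $j$ gaps of $o^k$ and narrow the rest. This benefits her unless player 1 has enough mass in $[0,o_j]$.

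LEMMA 4. *If $u_1(x_1,s_2)\ge lh$ for every pure strategy $s_2$, then $x_1$ is an SOI.*

PROOF. Fix $j\in[k]$, $0<\theta<j/k$ and $0<\epsilon<h/(2k)$. Define
$$b_m=o_m+2\epsilon\big(\min\{m,j\}-\theta m\big)\quad(m\in[k]),\qquad E_\epsilon=\bigcup_{m=1}^k\,(o_m,\ o_m+2k\epsilon].$$
Since $o_m<b_m<o_m+2k\epsilon<o_m+h$, the set $B=\{b_1<\dots<b_k\}$ is a strategy of player 2. We claim that every facility $f$ of every pure strategy $s_1$ satisfies
$$\mathcal V_1(f;s_1,B)\le h+\epsilon\big(\mathbb 1_{f\le o_j}-\theta+3\cdot\mathbb 1_{f\in E_\epsilon}\big).\tag{1}$$
Each case is read off from Lemma 1.

- If $f\le o_1$, the mass is at most $(o_1+b_1)/2=h+\epsilon(1-\theta)$.
- If $o_{m-1}<f\le o_m$ and $f\notin E_\epsilon$, then $b_{m-1}<f<b_m$. The mass is at most $(b_m-b_{m-1})/2=h+\epsilon(\mathbb 1_{m\le j}-\theta)$.
- If $f>o_k$ and $f\notin E_\epsilon$, then $f>o_k+2k\epsilon>b_k$. The mass is at most $1-(b_k+f)/2<h-k\epsilon<h-\theta\epsilon$.
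- If $f\in E_\epsilon$, the mass is at most $\beta(B)\le h+2\epsilon$.

Sum (1) over $f\in s_1$ and take expectations. This gives
$$lh\le u_1(x_1,B)\le lh+\epsilon\big(\mu([0,o_j])-\theta l+3\mu(E_\epsilon)\big).$$
As $\epsilon\downarrow0$, the sets $E_\epsilon$ decrease to the empty set, so $\mu([0,o_j])\ge\theta l$. Letting $\theta\uparrow j/k$ gives the first inequality below, and the reflection $t\mapsto1-t$ gives the second:
$$\mu([0,o_j])\ge\frac{jl}{k},\qquad \mu([o_j,1])\ge\frac{(k+1-j)\,l}{k}.$$
The left sides add up to $l+\mu(\{o_j\})$, so $\mu(\{o_j\})\ge l/k$. This holds for all $k$ points and the total mass is $l$, so equality holds for each. □

THEOREM 2 (**Quasi-Uniqueness**). *A mixed profile $(x_1,x_2)$ is an equilibrium if and only if $x_1$ is an SOI and $x_2=o^k$ with probability 1.*

PROOF. Theorem 1 gives one direction. Let $(x_1,x_2)$ be an equilibrium. Player 1 could switch to an SOI, and player 2 could switch to any $s_2$. Therefore
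$$u_1(x_1,s_2)\ge u_1(x_1,x_2)\ge lh\qquad\text{for every pure }s_2.$$
By Lemma 4, $x_1$ is an SOI. Taking $s_2=o^k$ and using Lemma 3(a) gives $u_1(x_1,x_2)=lh$. Lemma 3(b) now forces $x_2=o^k$ almost surely. □

**5. $N$ Players** This section concerns pure profiles, for any $N\ge2$. It uses only Section 2.

**5.1. Notations for this section** A facility is *lone* if no other facility shares its location. Two facilities at different locations are *neighbors* if no facility lies strictly between them. The *flattened game* $\tilde G$ has $n$ players with one facility each. A profile $\mathbf s$ of $G$ induces a profile $\tilde{\mathbf s}$ of $\tilde G$ by giving every facility its own player, and this does not change the mass attracted by any facility. Player $N$ is *dominant* if $n_N>n/2$.

**5.2. Pure strategy equilibrium characterization** We begin with the best-response criterion.

THEOREM 3. *A pure strategy $s_i$ is a best response to a pure profile $\mathbf s_{-i}$ if and only if all its facilities are full. Hence $\mathbf s$ is an equilibrium if and only if every facility is full.*

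PROOF. Write $m=n_i$. By Lemma 1 no strategy earns more than $m\beta(B_i)$, so a strategy whose facilities are all full is a best response.

Conversely, let $s_i$ be a best response. List the lengths of the half-markets of $B_i$ as $a_1\ge a_2\ge\cdots$, padded with zeros. Consider a facility placed in a half-market, at a small distance $\epsilon$ from its endpoint in $B_i$. It secures for its owner all of that half-market except a mass of at most $\epsilon/2$. Player $i$ can do this in the $m$ longest half-markets, placing any surplus facilities arbitrarily. Letting $\epsilon\downarrow0$, we obtain
$$u_i(\mathbf s)\ge a_1+\dots+a_m.\tag{2}$$

Let $y_j\in[0,1]$ be the fraction of the $j$-th half-market that she attracts under $\mathbf s$, with $y_j=0$ for the padding. Then $u_i(\mathbf s)=\sum_jy_ja_j$, and $\sum_jy_j\le m$ by Lemma 1. Also $y_1<1$, because she at best shares the customers close enough to a rival's location. By (2),
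$$\sum_{j\le m}(a_j-a_m)\ \le\ u_i(\mathbf s)-ma_m\ \le\ \sum_jy_j(a_j-a_m)\ \le\ \sum_{j\le m}y_j(a_j-a_m).$$
Thus $\sum_{j\le m}(1-y_j)(a_j-a_m)\le0$. Every term is nonnegative and $y_1<1$, so $a_1=a_m$. Now (2) reads $u_i(\mathbf s)\ge m\beta(B_i)$, and by Lemma 1 all her facilities are full. □

The characterization in [2] is a reformulation of this criterion. We do not need it for the existence theorem.

THEOREM 4. *A pure profile $\mathbf s$ is an equilibrium of $G$ if and only if the following hold:*

1. *no lone facility has a neighbor with the same owner;*
2. *facilities with the same owner attract equal masses;*
3. *$\tilde{\mathbf s}$ is an equilibrium of $\tilde G$.*

PROOF. In the flattened game, a facility $f\in s_i$ faces the locations $B_{i,f}=B_i\cup(s_i\setminus\{f\})$. By Theorem 3, condition 3 says that $\mathcal V_i(f;\mathbf s)=\beta(B_{i,f})$ for all $i$ and all $f\in s_i$.

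Suppose that $\mathbf s$ is an equilibrium. Every facility is full, which gives condition 2. Condition 3 follows from
$$\mathcal V_i(f;\mathbf s)\le\beta(B_{i,f})\le\beta(B_i)=\mathcal V_i(f;\mathbf s).$$
A lone facility of player $i$ lies in a gap of $B_i$, and its neighbors lie in the closure of that gap. So Lemma 2 gives condition 1.

Conversely, assume the three conditions, and let $w$ be the mass attracted by each facility of player $i$. By condition 1, a gap of $B_i$ contains at most one of her facilities. It is therefore also a gap of $B_{i,f}$ for some $f\in s_i$: take the facility inside it if there is one, and any $f$ otherwise. By condition 3, its half-markets have length at most $\beta(B_{i,f})=w$. Hence $\beta(B_i)\le w$, all her facilities are full, and Theorem 3 applies. □

**5.3. Pure strategy equilibrium existence** To construct equilibria we use the wrap-around rule [9]. Given a list of $K$ locations, take the facilities of one player after another, and deal them to the locations in cyclic order. A player with at most $K$ facilities never receives the same location twice.

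THEOREM 5. *A game with $n\ge4$ has a pure equilibrium if and only if it has no dominant player.*

PROOF. In a pure equilibrium, Theorem 3 and Lemma 2 give $n_N\le|B_N|\le n-n_N$. So there is no dominant player.

Conversely, assume that $n_i\le\lfloor n/2\rfloor$ for all $i$, and put $k=\lceil n/2\rceil$. We construct a profile in which every facility is full.

*Even $n$.* Deal all $2k$ facilities around $o^k$. Each point receives two facilities with different owners. So $B_i=o^k$ for every $i$, and each facility attracts $h=\beta(o^k)$.

*Odd $n$.* Now $n=2k-1$ and every $n_i\le k-1$, which forces $N\ge3$. Put $l=n_1$. Since $n>3$, we have $l\le n/3<(n-1)/2=k-1$, that is, $l+2\le k$. Divide $[o_1,o_{l+2}]$ into $l$ equal parts by the points
$$c_j=o_{j+1}+\frac{2hj}{l}\qquad(0\le j\le l).$$
These satisfy
$$o_1=c_0<o_2<c_1<o_3<\dots<c_{l-1}<o_{l+1}<c_l=o_{l+2}.$$

Give player 1 the points $o_2,\dots,o_{l+1}$. List the other $k-l$ points of $o^k$, followed by $c_1,\dots,c_{l-1}$. This list has $k-1$ entries. Deal around it the remaining $n-l=(k-1)+(k-l)$ facilities. The listed points of $o^k$ each receive two facilities with different owners, and $c_1,\dots,c_{l-1}$ receive one each.

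For a player $i\ge2$ we have $B_i\supseteq o^k$, so $\beta(B_i)\le h$. A facility of hers at $c_j$, with $1\le j<l$, is alone in the gap $(o_{j+1},o_{j+2})$ and attracts $h$. A facility of hers at a point of $o^k$ has empty gaps of $o^k$ on both sides, so it attracts half of $2h$. All her facilities are therefore full.

For player 1, the set $B_1$ consists of the listed points. The $l$ gaps $(c_{j-1},c_j)$ have length $2h(1+1/l)$, and every half-market outside them has length $h$. She has exactly one facility in each of these $l$ gaps, where it attracts $h(1+1/l)=\beta(B_1)$. Her facilities are full as well.

In both cases the profile is an equilibrium by Theorem 3. □

For example, the construction gives the following equilibrium of $G=(3,(3,3,3))$. Locations and masses are in units of $1/30$.

| Location | 3 | 9 | 11 | 15 | 19 | 21 | 27 |
|---|---|---|---|---|---|---|---|
| Owners | 2, 3 | 1 | 2 | 1 | 3 | 1 | 2, 3 |
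| Mass per facility | 3 | 4 | 3 | 4 | 3 | 4 | 3 |

The hypothesis $n\ge4$ was used only in the odd construction, so the only game left undecided is $(3,(1,1,1))$. In a pure equilibrium of that game, Lemma 2 would put all three facilities at one point. Each would attract $1/3$ while $\beta\ge1/2$, so no pure equilibrium exists.

**6. Discussion and Future Work** Lemma 2 and Theorem 3 show slightly more than the absence of pure equilibria: a dominant player has no best response to any pure profile of her rivals. Lemma 4 also extends, with the same proof. It used only an upper bound on each facility separately, so it applies to any random placement of $l$ facilities, including correlated placements by several small players who jointly guarantee $l/(2k)$ against a large one.

This may help with a question left open in [2], namely whether every game with a dominant player has a mixed equilibrium. We do not address that question here. Nor do we treat non-uniform customer distributions. For those, the mass attracted by a single facility in an inner gap depends on its position in the gap, and Lemma 1 would need a replacement.
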